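\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mb}{\mathbb{B}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Linear invariants and their stability]{Linear invariants of arbitrary bounded domains and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A^p(\Omega)$ be the space of $L^p$ holomorphic functions on a bounded domain $\Omega$.
We prove that if $0<p<2$, or if $p$ is irrational, then every linear isometry between $A^p(\Omega_1)$ and $A^p(\Omega_2)$ is induced by a biholomorphic map, once removable sets of measure zero have been filled in.
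The domains are arbitrary; in particular they need not be pseudoconvex.
This proves a conjecture of Deng, Ning, Wang and Zhou.
For all other $p$ the statement fails in every dimension $n\geq 2$.
The main tool is a lower bound for the $p$-Bergman kernel of a Stein Riemann domain which may have infinitely many sheets.
In the second part, isometries are replaced by isomorphisms of arbitrarily small distortion.
For $p\neq 2,4,\dots$, their existence forces the spaces to be isometric when one of the two domains is strongly pseudoconvex, or convex with algebraic boundary. This is false for general hyperconvex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A domain of holomorphy can be recovered from the algebra of its holomorphic functions.
Deng, Wang, Zhang and Zhou \cite{DWZZ} showed that, for many bounded domains, one may forget the multiplication and remember an $L^p$ norm instead.
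In the first part of this paper we determine the exponents $p$ for which this is true of all bounded domains.

We begin with some notation. Lebesgue measure is denoted by $\lambda$, the unit disc by $\Delta$, the unit ball of $\mc^n$ by $\mb^n$, and the holomorphic Jacobian of a map $F$ by $J_F$.
For a domain $\Omega\subset\mc^n$ and $p>0$, put
$$A^p(\Omega)=\Big\{\phi\in\mathcal O(\Omega):\ \|\phi\|_p^p=\int_\Omega|\phi|^pd\lambda<\infty\Big\},\qquad
B_{\Omega,p}(z)=\sup_{\|\phi\|_p\leq 1}|\phi(z)|^2 .$$
The function $B_{\Omega,p}$ is the $p$-Bergman kernel. A \emph{linear isometry} is a surjective linear map which preserves $\|\cdot\|_p$.

The space $A^p(\Omega)$ cannot detect a removable set of measure zero.
For bounded $\Omega$, let therefore $\widehat\Omega$ be the union of all domains $\Omega'\supset\Omega$ such that $\lambda(\Omega'\setminus\Omega)=0$ and every element of $A^p(\Omega)$ extends holomorphically to $\Omega'$.
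Since $\Omega$ is dense in each $\Omega'$, the extensions are compatible. Hence $\widehat\Omega\subset\overline\Omega$ is the largest such domain, and $A^p(\widehat\Omega)=A^p(\Omega)$ isometrically.
Following \cite{DNWZ}, we call $\Omega$ \emph{$A^p$-complete} if $\widehat\Omega=\Omega$.
This holds if $B_{\Omega,p}$ is exhaustive, or if $\Omega$ is the interior of its closure. The domain $\widehat\Omega$ is always $A^p$-complete.

\begin{thm}\label{thm:main}
Let $\Omega_1\subset\mc^n$ and $\Omega_2\subset\mc^m$ be arbitrary bounded domains.
Assume that $0<p<2$, or that $p>0$ is irrational, and let $T:A^p(\Omega_1)\to A^p(\Omega_2)$ be a linear isometry.
Then $n=m$, and there is a unique biholomorphic map $F:\widehat\Omega_1\to\widehat\Omega_2$ with
\begin{equation}\label{eq:main}
|T\phi\circ F|\,|J_F|^{2/p}=|\phi|\qquad\text{for all }\phi\in A^p(\Omega_1).
\end{equation}
Moreover $\phi=g\cdot(T\phi\circ F)$, where $g=T^{-1}1$.
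In particular, $\Omega_1$ and $\Omega_2$ are biholomorphic if they are $A^p$-complete.
\end{thm}

In \cite[Theorem 1.1]{DWZZ} this conclusion is obtained for $p\neq2,4,\dots$ under two hypotheses: both domains are hyperconvex, and both $p$-Bergman kernels are exhaustive.
Deng, Ning, Wang and Zhou \cite{DNWZ} weakened these to $A^p$-completeness together with a condition which they call not being of boundary blow down type.
They conjectured \cite[\S1]{DNWZ} that for $0<p<2$ any two $A^p$-complete bounded domains with isometric $A^p$ spaces are biholomorphic.
Theorem \ref{thm:main} proves this conjecture. Its range of exponents cannot be enlarged.

\begin{thm}\label{thm:sharp}
Let $p\geq2$ be rational and $n\geq 2$. There is a bounded pseudoconvex domain $\Omega\subset\mc^n$ with exhaustive $p$-Bergman kernel which is not biholomorphic to $\Delta^n$, although $A^p(\Omega)$ is linearly isometric to $A^p(\Delta^n)$.
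\end{thm}

The example is a variant of the one given in $\mc^4$ in \cite[\S6]{DNWZ}.
A very mild boundary condition excludes this phenomenon. We say that a domain has \emph{continuous boundary} if near each boundary point it is, in suitable real affine coordinates, the region above the graph of a continuous function.

\begin{thm}\label{thm:C0}
If $\Omega_1$ and $\Omega_2$ have continuous boundary, then the conclusion of Theorem \ref{thm:main} holds, with $\widehat\Omega_j=\Omega_j$, for every $p\neq2,4,\dots$.
\end{thm}

For pseudoconvex domains with H\"older boundary this is proved in \cite{DNWZ}.

The case $p<2$ of Theorem \ref{thm:main} rests on the following extension theorem.

\begin{thm}\label{thm:ext}
Let $U\subset\Omega$ be domains in $\mc^n$, with $U$ bounded, and let $0<p<2$.
If every element of $A^p(U)$ extends holomorphically to $\Omega$, then so does every holomorphic function on $U$.
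\end{thm}

Thus $\widehat\Omega$ is the same for all $p\in(0,2)$.
For pseudoconvex $U$, Theorem \ref{thm:ext} follows from the theorem of Ning, Zhang and Zhou \cite{NZZ} that $B_{U,p}$ is exhaustive. For $p=2$ it fails, as the punctured disc shows; see \cite{Ir} for the continuation of $L^2$ holomorphic functions.

The second part of the paper concerns the stability of these invariants.
The Banach--Mazur distance $d(A^p(\Omega_1),A^p(\Omega_2))$ is the infimum of $\|T\|\,\|T^{-1}\|$ over all linear isomorphisms $T$ between the two spaces, where $\|T\|=\sup\{\|T\phi\|_p:\|\phi\|_p\leq1\}$.
The spaces are \emph{almost isometric} if $d=1$. This is an equivalence relation.

\begin{thm}\label{thm:almost}
Let $p\neq2,4,\dots$ and let $\Omega_1\subset\mc^n$ be any bounded domain. Let $\Omega_2\subset\mc^m$ be a bounded domain which is either
\begin{itemize}
\item[(1)] convex, with boundary contained in the zero set of a nonzero real polynomial, or
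\item[(2)] strongly pseudoconvex with $\mathcal C^2$ boundary.
\end{itemize}
If $A^p(\Omega_1)$ and $A^p(\Omega_2)$ are almost isometric, then they are linearly isometric.
Hence $\widehat\Omega_1$ is biholomorphic to $\Omega_2$ if $p<2$, if $p$ is irrational, or if $\Omega_1$ has continuous boundary.
\end{thm}

Case (1) includes convex polytopes and the standard realizations of all bounded symmetric domains.
It comes from a statement about arbitrary convex domains. Convergence of convex domains means local Hausdorff convergence of their closures.

\begin{thm}\label{thm:convex}
Let $p\neq2,4,\dots$, let $\Omega\subset\mc^n$ be a bounded domain, and let $\Gamma_k\subset\mc^m$ be convex domains containing no complex line, with $d(A^p(\Omega),A^p(\Gamma_k))\to1$.
Then $n=m$ and, along a subsequence, there are complex affine automorphisms $\Lambda_k$ such that $\Lambda_k\Gamma_k$ converges to a convex domain $\Gamma$ containing no complex line, for which $A^p(\Gamma)$ is linearly isometric to $A^p(\Omega)$.
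\end{thm}

Unlike Theorem \ref{thm:main}, Theorem \ref{thm:almost} does not extend to all bounded domains, or even to those of \cite[Theorem 1.1]{DWZZ}.

\begin{thm}\label{thm:example}
There are two bounded hyperconvex domains in $\mc$ which are not biholomorphic, although for every $p>0$ their $p$-Bergman kernels are exhaustive and their $A^p$ spaces are almost isometric.
\end{thm}

The subject goes back to Royden's theorem on isometries of spaces of quadratic differentials, which was extended to open Riemann surfaces by Lakic \cite{Lak} and Markovic \cite{Ma}. Chi and Yau \cite{CY} proposed a version for projective manifolds.
Rudin's equimeasurability theorem \cite{Ru} was applied to Bergman spaces by Kolaski \cite{Ko}, and it underlies \cite{Ma,DWZZ,DNWZ} as well as this paper.
The relation between almost isometries and conformal moduli was discovered by Rochberg \cite{Ro}, for the supremum norm on plane domains.

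We now describe the method. It is known from \cite[\S4]{DNWZ} that for $A^p$-complete domains an isometry gives a biholomorphic map $\Omega_1\setminus Z_1\to\Omega_2\setminus Z_2$, where the $Z_j$ are hypersurfaces. The problem is to show that they are empty.
For irrational $p$ it suffices to compare orders of vanishing.
For $p<2$ we introduce a second exponent $q=4p/(2+p)<2$. It is chosen so that an $L^q$ holomorphic function on $\Omega_1\setminus Z_1$, transported by the $L^p$ rule, has no pole on $Z_2$. Such a function then extends across $Z_1$, and Theorem \ref{thm:ext} gives $Z_1=\emptyset$.
Theorem \ref{thm:ext} is proved on the envelope of holomorphy. Its volume may be infinite, so the rational functions used in \cite{NZZ} are not available, and we use Poincar\'e series instead.

For almost isometries $T_k$, the difficulty is that the measures $|T_k1|^p\lambda$ may escape to the boundary. We show that the limits of their images under bounded holomorphic maps are always holomorphic images of Lebesgue measure. This allows us to recover the lost mass by an affine rescaling in the spirit of Frankel \cite{Fr}.

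\begin{rem}\label{rem:sc}
(1) Biholomorphic simply connected domains have isometric $A^p$ spaces, because $J_F^{2/p}$ has a holomorphic branch. We use this without comment.

(2) Theorems \ref{thm:C0}, \ref{thm:almost} and \ref{thm:convex} do not treat even exponents, for which Rudin's theorem fails.
\end{rem}

\section{Linear invariants of arbitrary bounded domains}\label{sec:iso}

In this section we prove Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:C0}. We use Theorem \ref{thm:ext}, whose proof in \S\ref{sec:kernel} is independent of this section. In the first two subsections $p\neq2,4,\dots$.

\subsection{Equimeasurability}

\begin{lem}[Rudin \cite{Ru}]\label{lem:rudin}
Let $\mu,\mu'$ be finite positive measures, and let $f_i\in L^p(\mu)$, $f_i'\in L^p(\mu')$ for $1\leq i\leq N$. If
$$\int\Big|1+\sum\alpha_if_i\Big|^pd\mu=\int\Big|1+\sum\alpha_if'_i\Big|^pd\mu'\qquad\text{for all }\alpha\in\mc^N,$$
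then $(f_1,\dots,f_N)_*\mu=(f_1',\dots,f_N')_*\mu'$.
\end{lem}

We apply it to maps which need not be surjective, since this will be needed in \S\ref{sec:almost}.

\begin{lem}\label{lem:into}
Let $\Omega\subset\mc^n$ be a bounded domain, $W\subset\mc^m$ a domain, and $S:A^p(\Omega)\to A^p(W)$ a linear map preserving $\|\cdot\|_p$. Put $h=S1$.
There is a holomorphic map $G:W\to\overline\Omega$ such that $Sz_i=hG_i$ and $G_*(|h|^p\lambda)=\lambda|_\Omega$. The open set $V=G^{-1}(\Omega)$ has full measure in $W$, and
$$S\phi=h\cdot(\phi\circ G)\quad\text{on }V,\qquad \phi\in A^p(\Omega).$$
\end{lem}

\begin{proof}
Define $G_i=Sz_i/h$ outside the zero set of $h$. By Lemma \ref{lem:rudin}, the image of $|h|^p\lambda$ under $(G,S\phi/h)$ equals the image of $\lambda|_\Omega$ under $(z,\phi)$. The latter measure is carried by the graph of $\phi$.
So $G\in\Omega$ and $S\phi=h\cdot(\phi\circ G)$ almost everywhere.
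In particular $G$ is bounded, and it extends holomorphically to $W$. The formula holds on all of $V$ by continuity.
\end{proof}

\subsection{The map attached to an isometry}

The next result is contained in \cite[\S2.2]{DWZZ} and \cite[\S4]{DNWZ}. We include a short proof.

\begin{prop}\label{prop:map}
Let $\Omega_1\subset\mc^n$, $\Omega_2\subset\mc^m$ be $A^p$-complete bounded domains and $T:A^p(\Omega_1)\to A^p(\Omega_2)$ a linear isometry. Put $g=T^{-1}1$, $h=T1$, $U_1=\{g\neq0\}$ and $U_2=\{h\neq0\}$.
Then $n=m$, and there are holomorphic maps $F:\Omega_1\to\overline\Omega_2$ and $G:\Omega_2\to\overline\Omega_1$ which restrict to mutually inverse maps between $U_1=F^{-1}(\Omega_2)$ and $U_2=G^{-1}(\Omega_1)$. They satisfy
\begin{gather}
|g|^p=|J_F|^2\ \text{ on }\Omega_1,\qquad |h|^p=|J_G|^2\ \text{ on }\Omega_2,\label{eq:jac}\\
g\cdot(h\circ F)=1,\qquad T^{-1}\psi=g\cdot(\psi\circ F)\quad\text{on }U_1,\quad\psi\in A^p(\Omega_2).\label{eq:comp}
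\end{gather}
\end{prop}

\begin{proof}
Let $F$ and $G$ be given by Lemma \ref{lem:into} for $T^{-1}$ and $T$, and put $V_1=F^{-1}(\Omega_2)$, $V_2=G^{-1}(\Omega_1)$. Then $T^{-1}\psi=g\cdot(\psi\circ F)$ on $V_1$.
Taking $\psi=h$ and $\psi=hG_i$, we get $g\cdot(h\circ F)=1$ and $G\circ F=\id$ on $V_1$.
By symmetry $F:V_1\to V_2$ is biholomorphic with inverse $G$, so $n=m$.
The relation $F_*(|g|^p\lambda)=\lambda|_{\Omega_2}$ now gives $|g|^p=|J_F|^2$ on $V_1$, hence on $\Omega_1$. The same applies to $h$.

It remains to see that $U_1\subset V_1$. If $g(a)\neq0$, then $F$ maps a connected neighborhood $N\subset U_1$ of $a$ biholomorphically onto an open set $N'$, and $N'\setminus\Omega_2=F(N\setminus V_1)$ has measure zero.
Every $\psi\in A^p(\Omega_2)$ agrees on $N'\cap\Omega_2$ with $(T^{-1}\psi/g)\circ(F|_N)^{-1}$. Thus $N'\subset\widehat\Omega_2=\Omega_2$ and $a\in V_1$. Likewise $U_2=V_2$.
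\end{proof}

\subsection{Removing the exceptional hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\Omega_j$ by $\widehat\Omega_j$, we may apply Proposition \ref{prop:map}. We have to show that $g$ and $h$ have no zeros, and by symmetry we need only consider $g$.

Suppose first that $p$ is irrational and $g(a)=0$. Choose a complex line through $a$ on which $a$ is an isolated zero of $g$. Let $r\geq1$ and $s$ be the orders of $g$ and $J_F$ at $a$ along this line. By \eqref{eq:jac} we have $pr=2s$, which is impossible.

Now let $0<p<2$ and put
$$q=\frac{4p}{2+p},\qquad\text{so that}\qquad p<q<2,\qquad \frac{2q}{p}=4-q.$$
We claim that every $f\in A^q(U_1)$ extends holomorphically to $\Omega_1$.
Define $\psi=h\cdot(f\circ G)$ on $U_2$. As $U_1$ is bounded, $f\in A^p(U_1)$, and \eqref{eq:jac} gives $\psi\in A^p(U_2)$. Since $|h|^q=|J_G|^{4-q}$, we also have
\begin{equation}\label{eq:q}
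\int_{U_2}|\psi|^q|J_G|^{q-2}d\lambda=\int_{U_2}|f\circ G|^q|J_G|^2d\lambda=\int_{U_1}|f|^qd\lambda<\infty.
\end{equation}
Near a regular point of $Z=\Omega_2\setminus U_2=\{J_G=0\}$ choose coordinates $(t,w')$ with $Z=\{t=0\}$. There $|J_G|\leq C|t|$.
Because $q<2$, \eqref{eq:q} shows that $|\Psi|^q|t|^{-2}$ is integrable near this point, where $\Psi=t\psi$.
Apply the sub-mean value inequality on the product of the disc $|t-t_0|<|t_0|/2$ and a ball of fixed radius about $w_0'$. It gives
$$|\Psi(t_0,w_0')|^q\leq C\int_{\{|t|<2|t_0|\}}|\Psi|^q|t|^{-2}d\lambda,$$
where the integral is taken in the coordinate neighborhood. The right side tends to $0$ with $t_0$.
So $\Psi$ extends holomorphically by zero, and $\psi$ extends across the regular part of $Z$. It extends across the singular part too, since that has codimension at least two.
Thus $\psi\in A^p(\Omega_2)$. By \eqref{eq:comp}, $T^{-1}\psi=f$ on $U_1$, which proves the claim.

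The set $U_1$ is a bounded domain. By Theorem \ref{thm:ext} with exponent $q$, the function $1/g$ extends holomorphically to $\Omega_1$. Hence $g$ has no zeros.

Therefore $F:\Omega_1\to\Omega_2$ is biholomorphic, and the stated formulas follow from \eqref{eq:jac} and \eqref{eq:comp}.
Finally, by \eqref{eq:main} the point $F(z)$ is a common zero of the functions $T\phi$ with $\phi(z)=0$. These include the functions $w_i-F_i(z)$, so it is the only one. This proves uniqueness.
\end{proof}

\subsection{Rational exponents}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $p=2k/l$ with positive integers $k,l$. The map $\Phi(z)=(z_1,z_1^kz_2,z_3,\dots,z_n)$ sends $U=\Delta^n\setminus\{z_1=0\}$ biholomorphically onto the pseudoconvex domain
$$\Omega=\{|w_2|<|w_1|^k<1\}\times\Delta^{n-2}.$$
Since $|z_1^l|^p=|J_\Phi|^2$, the map $\psi\mapsto z_1^l\cdot(\psi\circ\Phi)$ is a linear isometry of $A^p(\Omega)$ onto $A^p(U)$.
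Square integrable holomorphic functions extend across hypersurfaces, so $A^p(U)=A^p(\Delta^n)$. It follows that
$$B_{\Omega,p}(\Phi(z))=|z_1|^{-2l}B_{\Delta^n,p}(z)=c\,|z_1|^{-2l}\prod_i(1-|z_i|^2)^{-4/p},$$
so $B_{\Omega,p}$ is exhaustive. But $\Omega$ is not simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C0}]
Each domain is the interior of its closure, so Proposition \ref{prop:map} applies. Suppose $g(a)=0$. Then $F(a)\in\partial\Omega_2$.
There are a neighborhood $N$ of $F(a)$ and a vector $e$ such that $(\overline\Omega_2\cap N)+se\subset\Omega_2$ for all small $s>0$.
Choose a small affine disc $\gamma:\overline\Delta\to F^{-1}(N)$ with $\gamma(0)=a$ such that $g\circ\gamma$ vanishes only at $0$.
The functions $h(F\circ\gamma+se)$ are holomorphic near $\overline\Delta$. By \eqref{eq:comp} they converge to $1/(g\circ\gamma)$ as $s\to0$, locally uniformly on $\overline\Delta\setminus\{0\}$.
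By the maximum principle $1/(g\circ\gamma)$ is bounded, a contradiction. So $g$, and likewise $h$, has no zeros.
\end{proof}

\section{Growth of $p$-Bergman kernels on Riemann domains}\label{sec:kernel}

Let $X$ be a Stein manifold with a locally biholomorphic map $\pi:X\to\mc^n$. We define $A^p(X)$ and $B_{X,p}$ using the pull-back of $\lambda$.
For $x\in X$, let $\delta(x)$ be the radius of the largest ball centered at $\pi(x)$ over which $\pi$ has a section through $x$.

\begin{thm}\label{thm:kernel}
Assume that $\pi(X)$ is bounded and $0<p<2$. Then
$$B_{X,p}(x)^{p/2}\geq c\,\delta(x)^{-(2-p)/4},\qquad x\in X,$$
where $c>0$ depends only on $n$, $p$ and the diameter of $\pi(X)$.
\end{thm}

The proof uses two extension lemmas. In both, $\pi(X)\subset\mb^n$ and $Y=\pi^{-1}(L)$, where $L$ is a complex linear subspace. We give $Y$ the pull-back of the Lebesgue measure of $L$, which is counting measure if $L=\{0\}$.
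The first lemma is the Ohsawa--Takegoshi theorem for Stein manifolds \cite{OT}, applied successively to the coordinate functions which define $Y$.

\begin{lem}\label{lem:OT}
Let $\varphi$ be a continuous plurisubharmonic function on $X$. Every $u\in\mathcal O(Y)$ with $\int_Y|u|^2e^{-\varphi}<\infty$ has an extension $f\in\mathcal O(X)$ with
$\int_X|f|^2e^{-\varphi}\leq C_n\int_Y|u|^2e^{-\varphi}$, where $C_n$ depends only on $n$.
\end{lem}

The second follows by an argument of Berndtsson and P\u aun \cite{BP}.

\begin{lem}\label{lem:L1}
Every $u\in A^1(Y)$ has an extension $f\in A^1(X)$ with $\|f\|_1\leq C_n\|u\|_1$.
\end{lem}

\begin{proof}
Exhaust $X$ by relatively compact Stein open sets $X_j$. By Cartan's extension theorem and Montel's theorem, $u|_{Y\cap X_j}$ has an extension $f_j\in A^1(X_j)$ of least norm $\kappa_j<\infty$.
Lemma \ref{lem:OT} on $X_j$, with $\varphi=\log(|f_j|+\eps)$, gives another extension $f$, and
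$$\kappa_j^2\leq\int_{X_j}\frac{|f|^2}{|f_j|+\eps}\int_{X_j}(|f_j|+\eps)\leq C_n\|u\|_1\big(\kappa_j+\eps\operatorname{vol}X_j\big).$$
Letting $\eps\to0$ we get $\kappa_j\leq C_n\|u\|_1$. A limit of a subsequence of $(f_j)$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Fix $x$. After a translation, and a dilation depending only on the diameter, we may assume $\pi(x)=0$ and $\pi(X)\subset\mb^n$.
Some linear disc of radius $2\delta(x)$ centered at $0$ has no lift through $x$; otherwise the lifts of the radii would form a section over the ball of that radius.
We may assume that this disc lies in the first coordinate axis $L$. Let $R$ be the component of $Y=\pi^{-1}(L)$ which contains $x$.

\emph{Step 1: an integrable function on $R$.}
The bounded function $\pi_1$ is a local coordinate at every point of $R$. Hence there is a universal covering $\varpi:\Delta\to R$ with $\varpi(0)=x$.
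The function $w=\pi_1\circ\varpi$ satisfies $|w|<1$ and $w(0)=0$, and $w'$ has no zeros. Consider the Poincar\'e series
$$u(y)=\sum_{\zeta\in\varpi^{-1}(y)}\frac{w(\zeta)}{\zeta}\cdot\frac1{w'(\zeta)^2},\qquad y\in R.$$
By change of variables and the Schwarz lemma, the sum of the absolute values of its terms has integral $\int_\Delta|w(\zeta)/\zeta|\,d\lambda\leq\lambda(\Delta)$ over $R$.
So the series converges locally uniformly, $u\in A^1(R)$, and $\|u\|_1\leq\lambda(\Delta)$.
Since $w$ vanishes on $\varpi^{-1}(x)$, only $\zeta=0$ contributes to $u(x)$. Thus $|u(x)|=1/b$, where $b=|w'(0)|\leq1$.

We bound $b$ by Landau's argument. On the circle $|\zeta|=b/4$ we have $|w'(0)\zeta|=b^2/4$, while Cauchy's estimates give
$$|w(\zeta)-w'(0)\zeta|\leq\frac{|\zeta|^2}{1-|\zeta|}\leq\frac{b^2}{12}.$$
By Rouch\'e's theorem $w$ takes each value $t$ with $|t|<b^2/6$ exactly once inside this circle. The resulting inverse branch, followed by $\varpi$, lifts the disc of radius $b^2/6$ in $L$ through $x$.
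Hence $b^2/6<2\delta(x)$, and $|u(x)|\geq(12\delta(x))^{-1/2}$.

\emph{Step 2: an integrable function on $X$.}
Extend $u$ by zero to the other components of $Y$, apply Lemma \ref{lem:L1}, and normalize. We obtain $v\in A^1(X)$ with $\|v\|_1=1$ and $|v(x)|\geq c\,\delta(x)^{-1/2}$.

\emph{Step 3: change of exponent.}
Put $\beta=(2-p)/p>0$. Apply Lemma \ref{lem:OT} with the weight $\beta\log(|v|+\eps)$ to the function on $\pi^{-1}(0)$ which is $1$ at $x$ and $0$ elsewhere.
Letting $\eps\to0$ and using Montel's theorem and Fatou's lemma, we find $f\in\mathcal O(X)$ with $f(x)=1$ and $\int_X|f|^2|v|^{-\beta}\leq C_n|v(x)|^{-\beta}$. By H\"older's inequality,
$$\int_X|f|^p\leq\Big(\int_X|f|^2|v|^{-\beta}\Big)^{p/2}\Big(\int_X|v|\Big)^{1-p/2}\leq C_n^{p/2}|v(x)|^{-(2-p)/2}\leq C\delta(x)^{(2-p)/4}.$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $(X,\pi)$ be the envelope of holomorphy of $U$ \cite[\S5.4]{Ho}. It is a Stein Riemann domain with a section $\iota:U\to X$ such that $f\mapsto f\circ\iota$ maps $\mathcal O(X)$ bijectively onto $\mathcal O(U)$.
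An extended function takes no new values, so $\pi(X)$ is bounded.

If $f$ belongs to $A^p(X)$ or to $A^2(X)$, then $f\circ\iota\in A^p(U)$. Let $\hat f$ be its extension to $\Omega$.
By the closed graph theorem the extension operator $A^p(U)\to\mathcal O(\Omega)$ is continuous. So for each compact $K\subset\Omega$ there is $C_K$ with $\sup_K|\hat f|\leq C_K\|f\|_p$ for all $f\in A^p(X)$.

Continue $\iota$ analytically along a path in $\Omega$ which starts in $U$ and has image $K$. By the identity theorem, every local section $s$ obtained in this way satisfies $f\circ s=\hat f$ for all $f$ as above.
At every point $z$ reached along the path we therefore have $B_{X,p}(s(z))\leq C_K^2$. By Theorem \ref{thm:kernel}, $\delta(s(z))$ has a positive lower bound depending only on $K$. Hence the continuation exists along the whole path.

Lemma \ref{lem:OT} with $L=\{0\}$ and $\varphi=0$ shows, after a translation and a dilation, that $A^2(X)$ separates the points of each fiber of $\pi$. So the equations $f(s(z))=\hat f(z)$ determine $s(z)$ independently of the path.
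We obtain a holomorphic map $s:\Omega\to X$ extending $\iota$. For every $f\in\mathcal O(X)$, the function $f\circ s$ extends $f\circ\iota$ to $\Omega$.
\end{proof}

\section{Limits of almost isometries}\label{sec:almost}

Throughout this section $p\neq2,4,\dots$, $\Omega\subset\mc^n$ is a bounded domain, $D_k\subset\mc^m$ are domains, and
$$T_k:A^p(\Omega)\to A^p(D_k)$$
are isomorphisms with $\|T_k\|\to1$ and $\|T_k^{-1}\|\to1$.
Let $\mu$ and $\mu_k$ be the probability measures proportional to $\lambda|_\Omega$ and to $|T_k1|^p\lambda$. We pass to subsequences without changing notation.

We need a sequential form of Lemma \ref{lem:rudin}. For a tuple $f=(f_0,\dots,f_N)$ of $L^p$ functions on a domain, let $\omega_f$ be the image of $|f|^p\lambda$ under the map $[f]$ into $\mathbb P^N$. Then
$$\|\alpha\cdot f\|_p^p=\int_{\mathbb P^N}\frac{|\alpha\cdot v|^p}{|v|^p}\,d\omega_f([v]),\qquad\alpha\in\mc^{N+1}.$$

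\begin{lem}\label{lem:seq}
If $\|\alpha\cdot f^k\|_p\to\|\alpha\cdot f\|_p$ for every $\alpha$, then $\omega_{f^k}\to\omega_f$ weakly.
\end{lem}

\begin{proof}
The masses are bounded. Any weak limit point $\omega$ gives the same integrals as $\omega_f$ to the functions $|\alpha\cdot v|^p/|v|^p$.
By Fubini's theorem almost every hyperplane is null for both measures. After a unitary change of coordinates, $\{v_0=0\}$ is such a hyperplane.
Multiply both measures by $|v_0|^p/|v|^p$ and apply Lemma \ref{lem:rudin} to the functions $v_i/v_0$. This gives $\omega=\omega_f$.
\end{proof}

Write $a_k\perp b_k$ if $\int\min(|a_k|,|b_k|)^pd\lambda\to0$. The next lemma is the sequential form of an argument of Lamperti \cite{Lam}.

\begin{lem}\label{lem:perp}
For bounded sequences in $A^p(\Omega)$, $a_k\perp b_k$ if and only if $T_ka_k\perp T_kb_k$.
\end{lem}

\begin{proof}
On $\mc^2$ put $E(a,b)=|a+b|^p+|a-b|^p-2|a|^p-2|b|^p$. For $p<2$, concavity gives
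$$|a+b|^p+|a-b|^p\leq2(|a|^2+|b|^2)^{p/2}\leq2|a|^p+2|b|^p,$$
and the last inequality is strict unless $ab=0$. For $p>2$ the inequalities are reversed.
So $E$ has constant sign and has the same zeros as $\min(|a|,|b|)^p$.
By homogeneity and compactness, for every $\eps>0$ each of the functions $|E|$ and $\min(|a|,|b|)^p$ is at most $\eps(|a|^p+|b|^p)$ plus a constant times the other.
Thus for bounded sequences $a_k\perp b_k$ is equivalent to $\int E(a_k,b_k)\,d\lambda\to0$. This condition involves only norms, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:mult}
Let $\sigma_k:D_k\to\mc^m$ be uniformly bounded holomorphic maps. Along a subsequence there is a holomorphic map $F:\Omega\to\mc^m$, with components in $A^p(\Omega)$, such that
\begin{gather}
\|\sigma_{k,i}\,T_k1-T_kF_i\|_p\to0,\qquad 1\leq i\leq m,\label{eq:strong}\\
\int_{D_k}\chi(\sigma_k)|T_k\phi|^pd\lambda\to\int_\Omega\chi(F)|\phi|^pd\lambda\label{eq:weak}
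\end{gather}
for all $\phi\in A^p(\Omega)$ and all bounded continuous $\chi$ on $\mc^m$. In particular $(\sigma_k)_*\mu_k\to F_*\mu$ weakly.
\end{prop}

\begin{proof}
The sequence $u_k=T_k^{-1}(\sigma_{k,i}T_k1)$ is bounded in $A^p(\Omega)$. Along a subsequence it converges locally uniformly to some $F_i\in A^p(\Omega)$. Put $v_k=u_k-F_i$.
By dominated convergence $v_k\perp1$ and $v_k\perp F_i$.
Lemma \ref{lem:perp} gives $T_kv_k\perp T_k1$. Since $|T_ku_k|\leq C|T_k1|$, we get $T_kv_k\perp T_ku_k$, and the same lemma gives $v_k\perp u_k$. Now
$$|v_k|\leq\min(|v_k|,|u_k|)+\min(|v_k|,|F_i|),$$
so $\|v_k\|_p\to0$. This proves \eqref{eq:strong}.

By \eqref{eq:strong}, Lemma \ref{lem:seq} applies to $f^k=(T_k1,\sigma_kT_k1,T_k\phi)$ and $f=(1,F,\phi)$. The function
$$\chi(v_1/v_0,\dots,v_m/v_0)\,|v_{m+1}|^p/|v|^p$$
on $\mathbb P^{m+1}$ is bounded and continuous outside $\{v_0=0\}$, and this hyperplane is null for $\omega_f$ and for all $\omega_{f^k}$. Integrating it gives \eqref{eq:weak}.
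\end{proof}

\begin{prop}\label{prop:limit}
In Proposition \ref{prop:mult}, assume that the $\sigma_k$ are injective and that $F(\Omega)$ lies in a bounded domain $W$.
Assume also that there are open sets $W_k\subset\sigma_k(D_k)$ such that
\begin{itemize}
\item[(1)] each compact subset of $W$ lies in $W_k$ for all large $k$;
\item[(2)] there is $j_k\in\mathcal O(W_k)$ with $|j_k|^p=|J_{\sigma_k^{-1}}|^2$.
\end{itemize}
Then $n=m$, and $A^p(\Omega)$ is linearly isometric to $A^p(W)$.
\end{prop}

Condition (2) is automatic if $W_k$ is simply connected.

\begin{proof}
Put $S_k\phi=j_k\cdot(T_k\phi\circ\sigma_k^{-1})$ on $W_k$, so that $\|S_k\phi\|_p\leq\|T_k\|\,\|\phi\|_p$.
By Montel's theorem and the separability of $A^p(\Omega)$, we may assume that for every $\phi$ the functions $S_k\phi$ converge locally uniformly on $W$ to a limit $S\phi$.
For continuous $\chi$ with compact support in $W$, \eqref{eq:weak} gives
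$$\int_W\chi|S\phi|^pd\lambda=\int_\Omega\chi(F)|\phi|^pd\lambda.$$
Let $\chi$ increase to the characteristic function of $W$. As $F(\Omega)\subset W$, the linear map $S:A^p(\Omega)\to A^p(W)$ preserves norms.

Take $h$, $G$ and $V$ from Lemma \ref{lem:into}. By \eqref{eq:strong} we have $SF_i=w_ih$, so $F\circ G=\id$ on $V$.
Then $G\circ F=\id$ on $G(V)$. This set is dense in $\Omega$ because $G_*(|h|^p\lambda)=\lambda|_\Omega$, so $G\circ F=\id$ on $\Omega$.
Hence $F:\Omega\to V$ is biholomorphic, $n=m$, and $|h|^p=|J_G|^2\neq0$ on $V$.
Given $\psi\in A^p(W)$, the function $\phi=(\psi/h)\circ F$ belongs to $A^p(\Omega)$ and $S\phi=\psi$. So $S$ is surjective.
\end{proof}

\section{Stability of linear invariants for convex domains}\label{sec:convex}

In this section we prove Theorem \ref{thm:convex} and case (1) of Theorem \ref{thm:almost}. We keep the setting of \S\ref{sec:almost}.
Let $\mh=\{\re t>0\}$. The map
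$$\eta(w)=\Big(\frac1{1+w_1},\dots,\frac1{1+w_m}\Big)$$
sends $\mh^m$ biholomorphically onto $\Delta_0^m$, where $\Delta_0=\{|t-\frac12|<\frac12\}$. Affine functions and maps are always complex affine.
Recall that if convex domains converge to a convex domain $\Gamma$, then each compact subset of $\Gamma$ lies in all but finitely many of them.

\begin{lem}\label{lem:rescale}
Let $\tau_k:D_k\to\Gamma_k$ be injective holomorphic maps into convex domains $\Gamma_k\subset\mc^m$ containing no complex line.
Along a subsequence there are affine automorphisms $\Lambda_k$ with the following properties, where $\nu_k=(\Lambda_k\tau_k)_*\mu_k$.
\begin{itemize}
\item[(1)] The domains $\Lambda_k\Gamma_k$ lie in $\mh^m$ and converge to a convex domain $\Gamma\subset\mh^m$.
\item[(2)] The map $F$ attached to $\sigma_k=\eta\Lambda_k\tau_k$ by Proposition \ref{prop:mult} sends $\Omega$ into $\eta(\Gamma)$.
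\item[(3)] Let $\ell_k$ be affine functions with $\re\ell_k>0$ on $\Lambda_k\Gamma_k$ and $\nu_k\{|\ell_k|\leq\eps\}\to1$ for every $\eps>0$. Then $\ell_k\to0$ locally uniformly on $\mc^m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal L_k$ be the set of affine functions $\ell$ such that
$$\re\ell>0\ \text{ on }\Gamma_k,\qquad\mu_k\{|\ell\circ\tau_k|\leq1\}\geq\tfrac12.$$
For fixed $k$ their linear parts form a bounded set, because $(\tau_k)_*\mu_k$ is an absolutely continuous probability measure.
They also span the dual of $\mc^m$. Indeed, every $\ell$ with $\re\ell>0$ on $\Gamma_k$ has a positive multiple in $\mathcal L_k$, and $\Gamma_k$ is the intersection of the corresponding half-spaces, so a common null vector would give a complex line in $\Gamma_k$.

Choose $\ell^1,\dots,\ell^m\in\mathcal L_k$ so that the modulus of the determinant of their linear parts is at least half its supremum, and put $\Lambda_k=(\ell^1,\dots,\ell^m)$. Then $\Lambda_k\Gamma_k\subset\mh^m$.
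Replacing $\ell^i$ by $c_0+\sum_j c_j\ell^j$ multiplies the determinant by $c_i$. Hence
\begin{equation}\label{eq:coef}
c_0+\textstyle\sum_jc_j\ell^j\in\mathcal L_k\quad\Longrightarrow\quad|c_1|,\dots,|c_m|\leq2.
\end{equation}

Apply Proposition \ref{prop:mult} to $\sigma_k$. Since $(\sigma_k)_*\mu_k\to F_*\mu$, each $F_i$ takes values in $\overline{\Delta_0}$.
Also $\mu_k\{|\sigma_{k,i}|\geq\frac12\}\geq\frac12$, so $F_i\not\equiv0$. As $0\in\partial\Delta_0$, the open mapping theorem shows that $F_i$ has no zeros.
Thus $\Phi=\eta^{-1}\circ F:\Omega\to\mc^m$ is holomorphic, and $\nu_k$ converges weakly to the probability measure $\Phi_*\mu$.

We prove (3). For fixed $\eps$ and large $k$ we have $\eps^{-1}\ell_k\circ\Lambda_k\in\mathcal L_k$. By \eqref{eq:coef} the linear part of $\ell_k$ tends to $0$.
Some fixed ball has $\nu_k$-measure greater than $\frac12$ for all large $k$, so it eventually meets $\{|\ell_k|\leq\eps\}$. Hence the constant term tends to $0$ too.

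Every point of $\Phi(\Omega)$ lies in the support of $\Phi_*\mu$, and is therefore a limit of points of $\Lambda_k\Gamma_k$. So we may assume that the closures of $\Lambda_k\Gamma_k$ converge to a closed convex set $Z\supset\Phi(\Omega)$. Let $\Gamma$ be its interior.
Both (1) and (2) will follow once we show that $\Phi(\Omega)\subset\Gamma$.

Suppose $y=\Phi(a)\notin\Gamma$. Then $y$ is a limit of points outside $Z$, so there are $y_k\to y$ with $y_k\notin\Lambda_k\Gamma_k$.
Choose affine functions $\ell_k$, with linear part of norm one, such that $\ell_k(y_k)=0$ and $\re\ell_k>0$ on $\Lambda_k\Gamma_k$. We may assume $\ell_k\to\ell$.
Then $\re(\ell\circ\Phi)\geq0$ and $\ell(\Phi(a))=0$, so $\ell\circ\Phi\equiv0$.
Hence $\nu_k\{|\ell_k|\leq\eps\}\to1$ for every $\eps>0$. This contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Apply Lemma \ref{lem:rescale} with $D_k=\Gamma_k$ and $\tau_k=\id$. Then apply Proposition \ref{prop:limit} with the simply connected domains $W=\eta(\Gamma)$ and $W_k=\eta(\Lambda_k\Gamma_k)$.
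\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost} in case (1)]
Put $\Gamma^0=\Omega_2$. Apply Theorem \ref{thm:convex} repeatedly to constant sequences, with $\Omega=\Omega_1$ and $\Omega=\Omega_2$ in turn.
We get convex domains $\Gamma^i$ containing no complex line such that $\Gamma^{i+1}$ is a limit of affine images of $\Gamma^i$. The space $A^p(\Gamma^i)$ is isometric to $A^p(\Omega_2)$ for even $i$ and to $A^p(\Omega_1)$ for odd $i$.
It suffices to show that two consecutive domains are affinely equivalent.

Let $P_0\neq0$ be a real polynomial of degree $N$ vanishing on $\partial\Gamma^0$. The affine group acts on the projective space of real polynomials of degree at most $N$ by $\Lambda[P]=[P\circ\Lambda^{-1}]$.
If $P_i$ vanishes on $\partial\Gamma^i$ and $\Lambda_k\Gamma^i\to\Gamma^{i+1}$, pass to a subsequence so that $\Lambda_k[P_i]$ has a limit $[P_{i+1}]$.
Then $P_{i+1}$ vanishes on $\partial\Gamma^{i+1}$, since each point of this set is a limit of points of $\partial(\Lambda_k\Gamma^i)$.

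Each orbit $O$ of the action is semialgebraic, so the closure of the invariant set $\overline O\setminus O$ has smaller dimension than $O$ \cite[\S2.8]{BCR}. This has two consequences.
First, the dimension cannot drop forever, so for some $i$ the points $[P_i]$ and $[P_{i+1}]$ lie in the same orbit $O$.
Second, by homogeneity $O$ is locally closed, so the map $\Lambda\mapsto\Lambda[P_i]$ is open onto $O$.
For this $i$ we can therefore find affine automorphisms $M_k$, converging to an affine automorphism $M$, with $M_k[P_i]=\Lambda_k[P_i]$.

The convex domains $M_k^{-1}\Lambda_k\Gamma^i$ have boundary in $\{P_i=0\}$. Only finitely many convex domains have this property, since each is the interior of the closure of a union of components of $\{P_i\neq0\}$.
So along a subsequence $M_k^{-1}\Lambda_k\Gamma^i$ is a fixed affine image $\Gamma'$ of $\Gamma^i$. Then $\Gamma^{i+1}=\lim M_k\Gamma'=M\Gamma'$, as required.
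\end{proof}

\section{Stability of linear invariants for strongly pseudoconvex domains}

We use the exposing theorem of Diederich, Forn\ae ss and Wold. For $m=1$ it is elementary: invert in an exterior tangent disc.

\begin{lem}[{\cite[Theorem 1.1]{DFW}}]\label{lem:expose}
Let $D\subset\mc^m$ be a bounded strongly pseudoconvex domain with $\mathcal C^2$ boundary, and let $\xi\in\partial D$.
There is an injective holomorphic map $\tau$ from a neighborhood of $\overline D$ to $\mc^m$ with $\tau(D)\subset\mb^m$ and $\tau(\xi)\in\partial\mb^m$.
\end{lem}

\begin{prop}\label{prop:dich}
Let $D$ be as in Lemma \ref{lem:expose}, $\Omega$ a bounded domain, and $p\neq2,4,\dots$. If $A^p(\Omega)$ is almost isometric to $A^p(D)$, then it is linearly isometric to $A^p(D)$ or to $A^p(\mb^m)$.
\end{prop}

\begin{proof}
We use \S\ref{sec:almost} with $D_k=D$. Proposition \ref{prop:mult} for $\sigma_k=\id$ gives a holomorphic map $F_0:\Omega\to\overline D$ with $\mu_k\to(F_0)_*\mu$.
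If $F_0(\Omega)\subset D$, Proposition \ref{prop:limit} with $W=W_k=D$ gives the first alternative.
Otherwise let $\rho$ be a defining function of $D$ which is strictly plurisubharmonic near $\overline D$. By the maximum principle $\rho\circ F_0\equiv0$, so $F_0$ is a constant $\xi\in\partial D$. Thus $\mu_k$ tends to the point mass at $\xi$.

\emph{Step 1: passage to a convex domain.}
Take $\tau$ from Lemma \ref{lem:expose}. Put $e=\tau(\xi)$ and $D'=\tau(D)$, and let $\Gamma'\subset\mb^m$ be the convex hull of $D'$.
As $D'$ touches the sphere from inside at $e$, its boundary is strongly convex near $e$.
For $\zeta\in\partial D'$ close to $e$, the real tangent hyperplane at $\zeta$ has all of $D'$ on one side. This holds in a fixed neighborhood of $e$ by local convexity, and outside it by continuity in $\zeta$. Hence $\zeta\notin\Gamma'$.
So for a small ball $N$ centered at $e$, the connected set $\Gamma'\cap N$ misses $\partial D'$, and therefore $\Gamma'\cap N=D'\cap N$.

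\emph{Step 2: rescaling.}
Apply Lemma \ref{lem:rescale} with $\tau_k=\tau$ and $\Gamma_k=\Gamma'$. The function $\ell(w)=1-\langle w,e\rangle$ satisfies $0<|w-e|^2\leq2\re\ell(w)$ on $\mb^m$.
Since $\tau_*\mu_k$ tends to the point mass at $e$, part (3) of the lemma gives $\ell\circ\Lambda_k^{-1}\to0$. Hence $\Lambda_k^{-1}\to e$ uniformly on compact subsets of $\Gamma$.
Proposition \ref{prop:limit} therefore applies with $W=\eta(\Gamma)$ and the simply connected domains $W_k=\eta\Lambda_k(\Gamma'\cap N)$. It shows that $A^p(\Omega)$ is isometric to $A^p(\Gamma)$.

\emph{Step 3: $\Gamma$ is biholomorphic to the ball.}
This is the standard scaling argument. Fix $y\in\Gamma$. Let $x_k=\Lambda_k^{-1}y\to e$, let $\zeta_k$ be the point of $\partial\Gamma'$ nearest to $x_k$, and put $s_k=|x_k-\zeta_k|$.
Choose unitary coordinates $(w_1,w')$ centered at $\zeta_k$ in which $x_k=(s_k,0)$. Near the origin, $\Gamma'$ is given by
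$$\re w_1>q_k(\im w_1,w')+o\big(|\im w_1|^2+|w'|^2\big),$$
uniformly in $k$. Along a subsequence the real quadratic forms $q_k$ converge to a positive definite form $q$.
Let $\Lambda_k'$ be the affine map given in these coordinates by $(w_1/s_k,w'/\sqrt{s_k})$. Then
$$\Lambda_k'\Gamma'\to Q=\{\re w_1>q(0,w')\}.$$
The affine maps $M_k=\Lambda_k'\Lambda_k^{-1}$ send $\Lambda_k\Gamma'$ onto $\Lambda_k'\Gamma'$ and $y$ to $(1,0)\in Q$.
If their linear parts were unbounded, the images of a small ball about $y$ would produce a complex line in $\overline Q$, which is impossible. The same reasoning applies to $M_k^{-1}$ and $\overline\Gamma$.
So a subsequence of $(M_k)$ converges to an affine automorphism taking $\Gamma$ onto $Q$.
Finally, $q(0,w')$ is the sum of a positive definite Hermitian form and the real part of a holomorphic quadratic polynomial. Absorbing the latter into $w_1$, we see that $Q$ is biholomorphic to $\mb^m$.
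\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost} in case (2)]
By Proposition \ref{prop:dich} we may assume that $A^p(\Omega_1)$ is isometric to $A^p(\mb^m)$. Then $A^p(\Omega_2)$ is almost isometric to $A^p(\mb^m)$.
Apply the proposition again with $\Omega=\Omega_2$ and $D=\mb^m$. Both alternatives say that $A^p(\Omega_2)$ is isometric to $A^p(\mb^m)$, hence to $A^p(\Omega_1)$.

In both cases (1) and (2), the last assertion of the theorem follows from Theorems \ref{thm:main} and \ref{thm:C0}.
\end{proof}

\subsection{Failure of stability for hyperconvex domains}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Sigma=\{|\im z|<1\}$, and let $K\subset\{|z|<\frac1{10}\}$ be a closed disc for the hyperbolic metric of $\Sigma$, centered at $0$. Fix an irrational number $\alpha$. For $\theta\in\mathbb R$ put
$$a_j(\theta)=j+\tfrac1{10}\cos2\pi(\theta+j\alpha),\qquad\Sigma_\theta=\Sigma\setminus\bigcup_{j\in\mathbb Z}\big(K+a_j(\theta)\big).$$
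A conformal map of $\Sigma$ onto $\Delta$ takes $\Sigma_\theta$ to a domain $\Omega_\theta$ whose boundary components are countably many circles. Its derivative has a logarithm on $\Sigma$, so $A^p(\Omega_\theta)$ is isometric to $A^p(\Sigma_\theta)$.

Every $\xi\in\partial\Omega_\theta$ has an exterior tangent disc. So $\Omega_\theta$ is regular for the Dirichlet problem, hence hyperconvex.
Take $b$ on the radius of that disc ending at $\xi$, at small distance $s$ from $\xi$. The function $(z-b)^{-N}$ with $Np>2$ gives $B_{\Omega_\theta,p}(z)^{p/2}\geq cs^{-2}$ for $|z-\xi|<s$. So the kernel is exhaustive.

We next show that $d(A^p(\Sigma_\theta),A^p(\Sigma_{\theta'}))\to1$ as $\eps=|\theta-\theta'|\to0$.
Let $\chi$ be a smooth real function equal to $1$ for $|z|\leq0.3$ and to $0$ for $|z|\geq0.4$. For small $\eps$,
$$\vartheta(z)=z+\sum_j\big(a_j(\theta)-a_j(\theta')\big)\chi(z-j)$$
is a diffeomorphism of $\Sigma_{\theta'}$ onto $\Sigma_\theta$. Both $\vartheta$ and $\vartheta^{-1}$ are $O(\eps)$-close to the identity in $\mathcal C^1$, and both are holomorphic outside the annuli $N_j=\{0.25\leq|z-j|\leq0.45\}$.

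Let $f\in A^p(\Sigma_\theta)$, and let $m_j$ be its $L^p$ norm on $\{0.2<|z-j|<0.5\}$. Then $\sum m_j^p\leq\|f\|_p^p$.
The smooth function $\beta=\partial(f\circ\vartheta)/\partial\bar z$ is supported in $\bigcup N_j$, and interior estimates give $|\beta|\leq C\eps m_j$ on $N_j$. The function
$$v(z)=\frac1\pi\int\frac{e^{-(z-\zeta)^2}}{z-\zeta}\,\beta(\zeta)\,d\lambda(\zeta)$$
solves $\partial v/\partial\bar z=\beta$, and $|v(z)|\leq C\eps\sum_jm_je^{-|z-j|}$ on $\Sigma$.
Hence $\|v\|_p\leq C\eps\|f\|_p$, by subadditivity if $p\leq1$ and by H\"older's inequality if $p>1$.
So $Rf=f\circ\vartheta-v$ defines a linear map $R:A^p(\Sigma_\theta)\to A^p(\Sigma_{\theta'})$ with $\|R\|\leq1+o(1)$.
The same construction with $\vartheta^{-1}$ gives a map $R'$ in the opposite direction, with $\|R'\|\leq 1+o(1)$. Both $R'R$ and $RR'$ differ from the identity by $O(\eps)$ in norm.
By the Neumann series $R$ is invertible, and $\|R^{-1}\|\leq1+o(1)$.

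Now $\Sigma_{\theta+1}=\Sigma_\theta$ and $\Sigma_{\theta+\alpha}=\Sigma_\theta-1$. Since $\mathbb Z+\alpha\mathbb Z$ is dense, every $A^p(\Omega_\theta)$ is almost isometric to $A^p(\Omega_0)$.

It remains to choose $\theta$. By the theorem of He and Schramm \cite{HS}, a conformal map between circle domains with countably many boundary components is a M\"obius transformation.
Such a map $\Omega_\theta\to\Omega_0$ preserves the unit circle, which is the only boundary component at which the others accumulate.
It thus corresponds to an automorphism of $\Sigma$ taking the hyperbolic centers $a_j(\theta)$ onto the centers $a_j(0)$. This automorphism preserves the geodesic $\mathbb R$, so it has the form $z\mapsto\pm z+t$.
Hence $a_1(\theta)-a_0(\theta)$ belongs to the countable set $\{a_{j+1}(0)-a_j(0):j\in\mathbb Z\}$.
But $a_1(\theta)-a_0(\theta)$ is a nonconstant continuous function of $\theta$. So some $\Omega_\theta$ is not biholomorphic to $\Omega_0$.
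\end{proof}

\end{document}
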